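\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}

\title{Counting triangles in graphs without suspensions of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\widehat T$ be the join of a tree $T$ with one vertex, and let $\ex(n,K_3,\widehat T)$ be the largest number of triangles in a $\widehat T$-free graph of order $n$. When $T$ is the path on $k$ vertices, this number was recently shown to equal an explicit function $f(n,k)$, for fixed $k$ and sufficiently large $n$. We prove that there is an absolute constant $K$ such that $\ex(n,K_3,\widehat T)\le f(n,k)$ whenever $T$ has $k\ge\Delta^K$ vertices and maximum degree at most $\Delta$, and $n\ge\Delta^Kk$. Equality holds if and only if $T$ has a matching of size $\lfloor k/2\rfloor$, and in that case we find all extremal graphs. In particular, the formula for paths is valid for all $n\ge Ck$, a range that is optimal up to the absolute constant $C$.
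\end{abstract}

\section{Introduction}\label{sec:intro}

A graph is \emph{$F$-free} if none of its subgraphs is isomorphic to $F$. The classical Tur\'an problem asks how many edges an $F$-free graph of order $n$ can have. Counting copies of a graph $H$ in place of edges leads to the \emph{generalized Tur\'an number} $\ex(n,H,F)$, which has been studied intensively since the work of Alon and Shikhelman \cite{AS}.

We take $H=K_3$ and write $t(G)$ for the number of triangles of $G$. The \emph{suspension} $\widehat F$ is the join of $F$ with a single vertex. Thus $G$ is $\widehat F$-free exactly when every \emph{link} $L_v:=G[N(v)]$ is $F$-free, and $3t(G)=\sum_v e(L_v)$. For the path $P_k$ on $k$ vertices, Mubayi and Mukherjee \cite{MM} made the following conjecture and proved it for $k\le6$.

\begin{conjecture}\label{conj}
If $k\ge4$ is fixed, then $\ex(n,K_3,\widehat P_k)=\lfloor\frac{k-2}2\rfloor\frac{n^2}8+o(n^2)$.
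\end{conjecture}

Exact results for $k=4,5$ appear in \cite{Ge,Mu,HHM}. Dou and Peng \cite{DP} proved Conjecture~\ref{conj} for every $k$. Afterwards Hei and Hou \cite{HH} described the structure of the extremal graphs for $k\ge6$ and large $n$, and Chen and Li \cite{CL} found an explicit formula. To state it, we put
\[
 r:=\left\lfloor\frac{k-2}2\right\rfloor,\qquad u:=r+1=\left\lfloor\frac k2\right\rfloor
\]
throughout the paper. For $m=qu+j$ with $0\le j<u$, let
\[
 \phi(m):=\frac{r(r-1)m-j(u^2-j^2)}6,\qquad h(m):=\frac r2\,m(n-m)+\phi(m).
\]
Call $m$ \emph{admissible} if $u+j$ is even, or if $j$ is even and $3j\le2u$. These are exactly the cases in which there is a triangle-free $j$-regular graph $J$ on $u+j$ vertices (see \cite{CJK} and \cite[Lemma~2.4]{CL}). For $q\ge1$, the disjoint union $(q-1)K_u\cup\overline J$ is $r$-regular and has $\phi(m)$ triangles. Its join with an independent set of size $n-m$ has $h(m)$ triangles. For $n\ge k$, define
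\[
 f(n,k):=\max\{h(m): u\le m\le n,\ m\text{ admissible}\},
\]
and let $\cG(n,k)$ be the family of all such joins with $f(n,k)$ triangles. Completing the square and taking for $m$ a multiple of $u$, we see that
\begin{equation}\label{eq:f}
 0\le\frac r8\Bigl(n+\frac{r-1}3\Bigr)^2-f(n,k)\le\frac{ru^2}8,
\end{equation}
and that every maximizing $m$ is within $u/2$ of $n/2+(r-1)/6$.

\begin{theorem}[Chen and Li \cite{CL}]\label{thm:CL}
If $k\ge4$ is fixed and $n$ is sufficiently large, then $\ex(n,K_3,\widehat P_k)=f(n,k)$.
\end{theorem}

The proofs in \cite{DP,HH,CL} are specific to paths. They also use the triangle removal lemma, so they need $n$ to be enormous compared with $k$. In this paper we pass from paths to trees, and at the same time make the range of $n$ linear in $k$.

\begin{theorem}\label{thm:main}
There is an absolute constant $K$ with the following property. Let $\Delta\ge2$, let $T$ be a tree with $k\ge\Delta^K$ vertices and maximum degree at most $\Delta$, and let $n\ge\Delta^Kk$. Then
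\[
 \ex(n,K_3,\widehat T)\le f(n,k).
\]
Equality holds if and only if $T$ has a matching of size $\lfloor k/2\rfloor$. In that case the extremal graphs are exactly the members of $\cG(n,k)$.
\end{theorem}

\begin{corollary}\label{cor:path}
There is an absolute constant $C$ such that $\ex(n,K_3,\widehat P_k)=f(n,k)$ for all $k\ge4$ and all $n\ge Ck$.
\end{corollary}

For large $k$ the formula fails at $n=2k$: two disjoint copies of $K_k$ contain $(1/3-o(1))k^3$ triangles, whereas $f(2k,k)<0.3k^3$ by \eqref{eq:f}. So only the value of $C$ can be improved. Theorem~\ref{thm:main} also extends Conjecture~\ref{conj} to trees that need not have a large matching.

\begin{corollary}\label{cor:bal}
If $T$ and $n$ are as in Theorem~\ref{thm:main} and the color classes of $T$ differ in size by at most one, then $\ex(n,K_3,\widehat T)=\lfloor\frac{k-2}2\rfloor\frac{n^2}8+O(k^2n)$.
\end{corollary}

We have not optimized $K$ or $C$. The hypothesis allows the maximum degree of $T$ to be a small power of $k$, and we leave open whether the upper bound holds for every tree when $n$ is large. Among related results, Zhu, Wang, Zhang and Zhang \cite{ZWZZ} studied the ordinary Tur\'an number of the suspension of a balanced tree, and Zhu, Chen, Gerbner, Gy\H{o}ri and Hama Karim \cite{Zhu} counted triangles in graphs without the suspension of a matching.

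The idea of separating edges by codegree and then working inside each link is taken from \cite{DP}. The plan of finding a nearly complete bipartite subgraph and removing exceptional vertices is that of \cite{HH,CL}. We avoid the removal lemma by a weighting argument, and the weighted path inequality of \cite{DP} is replaced by the following auxiliary result.

\begin{theorem}\label{thm:aux}
Let $T$ be a tree with $k$ vertices and maximum degree at most $\Delta$. Let $0<\delta\le1/(100\Delta)$, $k\ge\delta^{-3}$ and $\omega\ge1$. Suppose that $L$ is a $T$-free graph on at most $n$ vertices, and that $X,Y\subseteq V(L)$ are disjoint, $|X|\le\delta^7n/\omega$, and $d_Y(y)\le\omega k$ for all $y\in Y$. Then at most $\delta kn$ edges of $L[Y]$ meet the set
\[
 Y^*:=\{y\in Y:d_X(y)\ge\delta k\}.
\]
\end{theorem}

We shall often use the Erd\H{o}s--S\'os theorem, whose recent proof by GPT-6 Astra is presented in \cite{RS,Wo}. For paths it is the theorem of Erd\H{o}s and Gallai \cite{EG}.

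\begin{theorem}[Erd\H{o}s--S\'os theorem]\label{thm:ES}
If $T$ is a tree on $k\ge2$ vertices and $L$ is $T$-free, then $e(L)\le\frac{k-2}2|V(L)|\le u|V(L)|$.
\end{theorem}

{\bf Notation:} We write $N_X(v)=N(v)\cap X$, $d_X(v)=|N_X(v)|$ and $N[v]=N(v)\cup\{v\}$. The numbers of edges and triangles inside $X$ are $e(X)$ and $t(X)$, and $e(X,Y)$ counts the edges between disjoint sets $X$ and $Y$. The codegree of an edge $xy$ is $c(xy)=|N(x)\cap N(y)|$. The \emph{deficiency} of a graph $H$ of maximum degree at most $r$ is $\df(H)=r|V(H)|-2e(H)$. We put $x^+=\max\{x,0\}$. Constants in $O(\cdot)$ are absolute. For $0<x,y\le1/2$, we write $x\ll y$ if $x\le y^c$ for a sufficiently large absolute constant $c$.

Section~\ref{sec:aux} is devoted to Theorem~\ref{thm:aux}. Theorem~\ref{thm:main} and its corollaries are proved in Section~\ref{sec:main}.

\section{Proof of Theorem \ref{thm:aux}}\label{sec:aux}

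In this section $T$ has $k$ vertices and maximum degree at most $\Delta$. We begin with two standard lemmas. The first will be used in Section~\ref{sec:main} alongside Theorem~\ref{thm:aux}.

\begin{lemma}\label{lem:bip}
If $X$ and $Y$ are disjoint vertex sets of a $T$-free graph, then $e(X,Y)\le r|Y|+k(|X|-r)^+$.
\end{lemma}

\begin{proof}
Use induction on $|X|+|Y|$. The bound is trivial if $|X|\le r$. Otherwise we are done by deleting a vertex of $Y$ with at most $r$ neighbors in $X$, or a vertex of $X$ with at most $k$ neighbors in $Y$. If there is no such vertex, then $T$ can be embedded greedily with its smaller color class, which has at most $u$ vertices, in $X$.
\end{proof}

\begin{lemma}\label{lem:cut}
For $1\le b<k$, one color class of $T$ contains a nonempty set $S$ with $|S|\le\Delta k/b$ such that every component of $T-S$ has at most $b$ vertices.
\end{lemma}

\begin{proof}
Root $T$. Repeatedly mark a lowest vertex whose subtree has more than $b$ vertices, and delete that subtree. At most $k/b$ vertices are marked, and removing them from $T$ leaves components of order at most $b$. Now fix a color class, and replace each marked vertex outside it by its neighbors.
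\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:aux}]
Suppose that more than $\delta kn$ edges of $L[Y]$ meet $Y^*$. Take $S$ from Lemma~\ref{lem:cut} with $b=\delta k/4$, and root $T$ at a vertex of $S$. Then $|S|\le\delta^{-2}/25$, and $T-S$ has at most $\ell:=\Delta|S|\le\delta^{-3}$ components.

A \emph{gadget} is a map $V(T)\setminus S\to Y$ that embeds each component of $T-S$ in $L[Y]$ and, for each $s\in S$, sends all neighbors of $s$ to one vertex of $Y^*$. We call this vertex the \emph{$s$-port}. The images of different components may overlap.

Let $Z\subseteq Y$ have size at most $\delta n/(2\omega)$. More than $\delta kn/2$ edges of $L[Y\setminus Z]$ meet $Y^*$. Choosing each vertex of $Y^*$ with probability $1/2$, we find a bipartite subgraph of $L[Y\setminus Z]$ with more than $\delta kn/4$ edges and one side in $Y^*$. It has a subgraph of minimum degree at least $\delta k/4$, and there we build a gadget greedily from the root down. We start each component at the port of its parent in $S$, and we keep the color class not containing $S$ on the side that lies in $Y^*$. Since a gadget uses at most $k$ vertices, repeating this gives more than $\delta n/(2\omega k)$ gadgets with pairwise disjoint images.

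Start with these gadgets and all pairs $(x,s)\in X\times S$, and apply two rules for as long as possible.
\begin{itemize}
\item Discard $(x,s)$ if $x$ is adjacent to the $s$-ports of fewer than $\ell$ remaining gadgets. Give a token to each of these gadgets.
\item Discard a gadget if, for some $s$, its $s$-port has fewer than $|S|$ neighbors $x\in X$ for which $(x,s)$ remains.
\end{itemize}
At most $|X||S|\ell$ tokens are given out, and each discarded gadget holds at least $\delta k-|S|\ge\delta k/2$ of them. Hence at most $2|X||S|\ell/(\delta k)<\delta n/(2\omega k)$ gadgets are discarded. So some gadget remains, and for every $s$ some pair $(x,s)$ remains.

Now embed $T$ from the root down, always mapping $s\in S$ to a vertex $x$ for which $(x,s)$ remains. For each component below $s$, the first rule provides an unused remaining gadget whose $s$-port is adjacent to $x$, and we embed the component by this gadget. If $s'\in S$ has its parent in this component, then the second rule provides an unused neighbor $x'$ of the gadget's $s'$-port for which $(x',s')$ remains. We map $s'$ to $x'$. This gives a copy of $T$ in $L$, a contradiction.
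\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We first collect some facts about graphs of maximum degree at most $r$. The following result of Chen, Gong, Lu, Tu and Yuan is stated in this form in \cite[Lemma~2.4]{CL}.

\begin{lemma}[\cite{CGLTY}]\label{lem:reg}
An $r$-regular graph on $m=qu+j$ vertices, where $0\le j<u$, has at most $\phi(m)$ triangles. Equality holds precisely for the graphs $(q-1)K_u\cup\overline J$, where $J$ is a triangle-free $j$-regular graph on $u+j$ vertices.
\end{lemma}

We also need this bound for irregular graphs, and an improvement for inadmissible $m$. For a graph $H$ on $m=qu+j$ vertices, let $\tau(H):=6t(H)+6e(H)+m$. This counts the ordered triples of vertices in which any two entries are equal or adjacent. Let $g(m):=qu^3+j^3$ and $\gap(H):=g(m)-\tau(H)$. A direct calculation gives
\begin{equation}\label{eq:gap}
 t(H)=\phi(m)+\tfrac12\df(H)-\tfrac16\gap(H).
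\end{equation}
Part (a) below adapts the proof by Chao and Dong \cite{CD} of a theorem of Chase \cite{Ch}.

\begin{lemma}\label{lem:gap}
Let $H$ have $m=qu+j$ vertices, where $0\le j<u$, and maximum degree at most $r$.
\begin{itemize}
\item[(a)] We have $\gap(H)\ge0$.
\item[(b)] If $q\ge1$, $u+j$ is odd, $3j>2u$ and $\gap(H)\le3(r-j)$, then $H$ has an $r$-regular subgraph on exactly $qu$ vertices. In particular, $H$ is not $r$-regular.
\end{itemize}
\end{lemma}

\begin{proof}
Write $d_v=|N[v]|$ and $\tau_v=\tau(H)-\tau(H-N[v])$.

(a) A quadruple $(x_1,\dots,x_4)$ of vertices defines a graph on $\{1,2,3,4\}$, in which two indices are joined if their entries are equal or adjacent. Count the non-isolated indices whose removal leaves a triangle. If there is one, then the graph is a triangle with a pendant edge, $K_4$ minus an edge, or $K_4$. The count is then $1$, $2$ or $4$, respectively, which equals the number of indices of degree three. Summing over all quadruples gives $4\sum_v\tau_v\le4\sum_vd_v^3$. So for some $v$,
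\begin{equation}\label{eq:CD}
 \tau(H)\le d_v^3+\tau(H-N[v]).
\end{equation}
By convexity, $g(m)$ is the largest sum of cubes of positive integers that are at most $u$ and add up to $m$. Thus (a) follows by induction.

(b) Note that $j\ge3$. If $d_x<j$ for some $x$, then by (a),
\[
 \tau(H)\le g(m-1)+(j-1)^3-(j-2)^3=g(m)-6(j-1),
\]
contrary to the hypothesis. So $j\le d_x\le u$ for all $x$. We use induction on $q$.

Let $q=1$. Exactly $3\sum_xd_x(m-d_x)$ ordered triples have one or two pairs of distinct nonadjacent entries. Since $g(m)=m^3-3muj$, this gives Goodman's identity in the form
\begin{equation}\label{eq:good}
 \gap(H)=3\sum_x(d_x-j)(u-d_x)+6t(\overline H).
\end{equation}
The graph $\overline H$ has minimum degree at least $j>2m/5$. If it has a triangle, then the codegrees of its edges add up to at least $3j-m$. Then $t(\overline H)\ge\max\{1,3j-m-2\}\ge\max\{1,r-j\}$, and \eqref{eq:good} is too large. So $\overline H$ is triangle-free, and hence bipartite by the Andr\'asfai--Erd\H{o}s--S\'os theorem \cite{AES}. Thus $V(H)$ splits into two cliques, of sizes $a>a'$ as $m$ is odd. If $a=u$, we are done. Otherwise $d_x\ge a'>j$ for all $x$. Counting the edges between the cliques from both sides gives
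\[
 \sum_x(u-d_x)\ge a'(u-a')-a(u-a)=(a-a')j\ge j.
\]
Then $\gap(H)\ge3j>3(r-j)$ by \eqref{eq:good}, a contradiction.

Let $q\ge2$, take $v$ as in \eqref{eq:CD}, and put $H'=H-N[v]$. Then
\[
 \gap(H)\ge3(u+j)(d_v-j)(u-d_v)+\gap(H').
\]
So $d_v\in\{j,u\}$ and $\gap(H')\le3(r-j)$. Suppose $d_v=j$. Then $H'$ has $qu$ vertices and $\tau(H')\le\sum_x|N_{H'}[x]|^2$. So $H'$ is $r$-regular, since otherwise $\gap(H')\ge2u-1$. Suppose $d_v=u$. By induction, $H'$ has an $r$-regular subgraph $H''$ on $(q-1)u$ vertices, which is a union of components of $H$. By (a), $\gap(H-V(H''))\le\gap(H)$, and the case $q=1$ applies to $H-V(H'')$.
\end{proof}

\begin{lemma}\label{lem:join}
Let $u<m<n-k$. Then $h(m)\le f(n,k)+r/2$. Moreover, if $H$ has $m$ vertices and maximum degree at most $r$, then $e(H)(n-m)+t(H)\le f(n,k)$. Equality holds only if the join of $H$ with $n-m$ independent vertices is in $\cG(n,k)$.
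\end{lemma}

\begin{proof}
Write $m=qu+j$. If $m$ is inadmissible, then $j\ge1$, both $m-1$ and $m+1$ are admissible, and $h(m-1)+h(m+1)-2h(m)=j-r$. Hence $h(m)\le f(n,k)+(r-j)/2$, which gives the first assertion. By \eqref{eq:gap},
\[
 e(H)(n-m)+t(H)=h(m)-\tfrac12(n-m-1)\df(H)-\tfrac16\gap(H).
\]
If $\df(H)>0$, this is less than $f(n,k)$. So let $H$ be $r$-regular. If $m$ is admissible, we use Lemma~\ref{lem:reg}. If not, then $u+j$ is odd, and $j$ is even because $rm$ is even. Thus $3j>2u$, and Lemma~\ref{lem:gap}(b) gives $\gap(H)>3(r-j)$. Again the value is less than $f(n,k)$.
\end{proof}

The next lemma will exclude the last few unwanted edges. It is needed because the trees in it are almost as large as the near-cliques that are to hold them.

\begin{lemma}\label{lem:branch}
Let $\eta\ll1/\Delta$, $r\ge1/\eta$ and $N\ge r/\eta$. Let $F_0$ be a graph on $N$ vertices with maximum degree at most $r$, $\df(F_0)\le0.7N$ and $t(F_0)\ge(1-\eta)r^2N/6$. Let $U$ be a set of at most $\eta N$ vertices. Then any collection of at most $\Delta$ rooted trees, each with at most $u$ vertices and maximum degree at most $\Delta$, can be embedded disjointly in $F_0$ with the roots outside $U$.
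\end{lemma}

\begin{proof}
Choose $\eta\ll\zeta\ll1/\Delta$. We may assume that there are exactly $\Delta$ trees, each with exactly $u$ vertices. Repeatedly delete vertices of degree less than $r/3$. Each deletion lowers the deficiency by more than $r/3$, so at most $3N/r$ vertices are deleted. The remaining graph $F$ has minimum degree at least $r/3$ and $t(F)\ge(1-O(\eta))r^2N/6$. It has at least $0.29N$ vertices of degree $r$, which we call \emph{full}.

A \emph{core} is a set $Q\subseteq V(F)\setminus U$ of size at most $r$ that contains at least $r/20$ full vertices and induces minimum degree at least $(1-3\zeta)r$. We choose $200\Delta^3$ disjoint cores one at a time. Let $Z$ be the union of $U$ and the earlier cores, so $|Z|=O(\Delta^3\eta N)$. At least $0.19N$ vertices $v$ have at least $r/10$ full neighbors. At most $|Z|/\zeta$ vertices have more than $\zeta r$ neighbors in $Z$, and $O(\eta N/\zeta^2)$ vertices have $e(N(v))<(1-\zeta^2)r^2/2$. Take $v$ of the first kind and of neither other kind. At least $(1-\zeta)r$ vertices of $N(v)$ have at least $(1-\zeta)r$ neighbors in $N(v)$, and those outside $Z$ form a new core.

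For a core $Q$, let $Q^+\supseteq Q$ be the set of vertices with fewer than $r/20$ neighbors outside $Q$. Each of them has at least $r/4$ neighbors in $Q$, so the sets $Q^+$ are pairwise disjoint. At most $3\zeta r^2$ edges leave $Q$, so $|Q^+\setminus Q|\le12\zeta r$. Hence $F-Q^+$ has minimum degree at least $r/30$.

\smallskip\noindent
\emph{Case 1: at least $\Delta$ cores have $|Q^+|\ge u$.}
It suffices to embed one tree in such a set $Q^+$ with its root in $Q$. Choose a set $I$ of at least $r/\Delta^4$ non-root vertices of the tree, at pairwise distance at least four. Map $u-|Q|\le4\zeta r$ of them to $Q^+\setminus Q$, and map their neighbors greedily to $Q$. The set $I'$ of unused vertices of $I$ has size more than $6\Delta\zeta r$. Each vertex of $Q$ has at most $3\zeta r$ non-neighbors in $Q$, so we can embed the other vertices outside $I$ greedily in $Q$. This leaves $|I'|$ free vertices in $Q$. Each vertex of $I'$ is incompatible with at most $3\Delta\zeta r$ free vertices. Each free vertex is incompatible with at most $3\zeta r$ vertices of $I'$, since these have disjoint neighborhoods. Hall's theorem completes the embedding.

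\smallskip\noindent
\emph{Case 2: at least $199\Delta^3$ cores have $|Q^+|\le r$.}
Every full vertex of such a core has a neighbor outside $Q^+$. So there are at least $r/20$ \emph{exit edges} from $Q$ to $V(F)\setminus Q^+$. An edge is an exit edge of at most two cores, so a set of $i$ vertices covers all exit edges of at most $40i$ of these cores. We can therefore greedily choose $2\Delta^3$ cores $Q$ with pairwise disjoint exit edges $x_Qy_Q$, where $x_Q\in Q$. Assign $2\Delta^2$ of them to each tree.

Let $s=\lceil10\zeta r\rceil$. Each tree has a non-root vertex whose subtree has between $s$ and $\Delta s$ vertices. For each assigned core $Q$, embed this subtree greedily in $F-Q^+$ with its top vertex at $y_Q$. Since $2\Delta^3(\Delta s+2)<r/30$, we can keep all these copies disjoint and avoid all the vertices $x_Q$.

Now select one core for each tree, uniformly and independently, and keep only the corresponding copies. The expected number of kept vertices that lie in selected cores is at most $\Delta\cdot\Delta s/(2\Delta^2)=s/2$. Fix a selection achieving this bound. The unused part of each selected core $Q$ has minimum degree at least $(1-3\zeta)r-s/2\ge u-s$. So the rest of the tree, including its root, embeds there greedily starting from $x_Q$.
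\end{proof}

We turn to the upper bound. Let $T$ and $n$ be as in Theorem~\ref{thm:main}. For $K$ large enough, we can choose powers $\delta,\eps,\beta$ of $1/\Delta$ with
\[
 \frac1k,\ \frac{10k}n\ll\delta\ll\eps\ll\beta\ll\frac1\Delta,\qquad\text{and we put }\gamma:=\delta^{1/3}.
\]
Let $G$ be a $\widehat T$-free graph on $n$ vertices with $t(G)\ge f(n,k)$. Our goal is to show that $G\in\cG(n,k)$. By Theorem~\ref{thm:ES}, every vertex $v$ lies in at most $u\,d(v)$ triangles.

We may assume that $G$ has minimum degree at least $n/5$. Indeed, while the current graph has $i$ vertices and a vertex of degree less than $i/5$, delete such a vertex. This destroys at most $0.21ri$ triangles. For $i\ge n/10$ we have $f(i,k)-f(i-1,k)\ge0.24ri$, as one sees by adding a vertex to the independent set of a member of $\cG(i-1,k)$. If we reached $i=\lceil n/10\rceil$, then at least $0.014rn^2>ui^2/3$ triangles would remain, which is impossible. So we stop at some $i>n/10$ with at least $f(i,k)$ triangles, and with more if $i<n$. The argument below, applied to the final graph, shows that it lies in $\cG(i,k)$. Hence $i=n$.

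\begin{claim}\label{cl:edges}
$e(G)\ge n^2/4-O(\delta n^2)$.
\end{claim}

\begin{proof}
Call an edge \emph{light} if its codegree is at most $k/\delta$, and \emph{heavy} if its codegree exceeds $k/\delta^8$. Let $Y_v$, $X_v$ and $X_v'$ be the sets of vertices joined to $v$ by light, heavy and non-light edges, respectively. Since $2e(L_v)\le kn$, we have $|X_v|\le\delta^8n$ and $|X'_v|\le\delta n$. Let $Y_v^*$ consist of the vertices of $Y_v$ with at least $\delta k$ neighbors in $X_v$. Call an edge $vy$ \emph{rich} if $y\in Y_v^*$ or $v\in Y_y^*$.

Apply Lemma~\ref{lem:bip} to $X_v'$ and a set $Z\subseteq Y_v^*$, and Theorem~\ref{thm:aux} to $X_v$ and $Y_v$ with $\omega=1/\delta$. This gives $\sum_{y\in Z}c(vy)\le r|Z|+3\delta kn$. Taking $Z=\{y\in Y_v^*:c(vy)>r\}$ and summing over $v$, we obtain
\begin{equation}\label{eq:rich}
 \sum_{e\text{ rich}}(c(e)-r)^+\le3\delta kn^2.
\end{equation}

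Let $t_1$ count the triangles with a heavy edge and two rich edges, and let $t_2$ count those with no heavy edge. At most $\sum_vu|X_v'|\le\delta kn^2$ triangles have two non-light edges. A light edge that is not rich lies in fewer than $2\delta k$ triangles with a heavy edge. So by \eqref{eq:f},
\begin{equation}\label{eq:t12}
 t_1+t_2\ge t(G)-2\delta kn^2\ge rn^2/8-O(\delta kn^2).
\end{equation}

Let each vertex $v$ give weight $2/d(v)$ to a triangle $vxy$ if both $vx$ and $vy$ are rich, and weight $1/d(v)$ otherwise. Apply Theorem~\ref{thm:ES} to the neighbors joined to $v$ by edges that are not rich. It shows that $v$ gives at most
\[
 \frac1{d(v)}\Bigl(\sum_{vy\text{ rich}}c(vy)+\sum_{vy\text{ not rich}}u\Bigr)\le u+\frac5n\sum_{vy\text{ rich}}(c(vy)-r)^+.
\]
By \eqref{eq:rich}, the total weight is at most $un+30\delta kn$.

The ends of a light edge have degree sum at most $(1+\delta)n$. So a triangle counted by $t_1$, with rich edges $vx$ and $vy$, receives
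\[
 \Bigl(\frac1{d(v)}+\frac1{d(x)}\Bigr)+\Bigl(\frac1{d(v)}+\frac1{d(y)}\Bigr)\ge\frac8{(1+\delta)n}.
\]
The three vertices of a triangle counted by $t_2$ have degree sum at most $n+3k/\delta^8\le(1+\delta)n$, so it receives at least $9/((1+\delta)n)$. Hence $8t_1+9t_2\le rn^2+O(\delta kn^2)$. Together with \eqref{eq:t12}, this gives $t_2=O(\delta kn^2)$ and $t_1\ge rn^2/8-O(\delta kn^2)$. Finally, $2t_1\le r\,e(G)+3\delta kn^2$ by \eqref{eq:rich}.
\end{proof}

Fix a maximum cut $V(G)=A\cup B$. A nonadjacent pair with one vertex in each part is called \emph{missing}.

\begin{claim}\label{cl:cut}
Both parts have size within $\gamma n$ of $n/2$, and at most $\gamma^2n^2$ pairs are missing. Every vertex has at most $\gamma n$ neighbors in its own part and at least $n/6$ in the other.
\end{claim}

\begin{proof}
We argue as in \cite{Fu}. Let $A'$ be the neighborhood of a vertex of maximum degree, and let $B'$ be its complement. Then $e(A')\le un$ and $e(A',B')+2e(B')\le|A'||B'|\le n^2/4$. So
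\[
 e(A,B)\ge e(A',B')\ge2(e(G)-un)-n^2/4\ge n^2/4-O(\delta n^2).
\]
Thus $O(\delta n^2)$ pairs are missing, and the first sentence follows. If $v\in A$, say, then $d_B(v)\ge n/10$ by maximality of the cut. Also $d_A(v)d_B(v)\le e(L_v)+O(\delta n^2)$. Hence $d_A(v)=O(\delta n)$.
\end{proof}

Call a vertex \emph{typical} if it is in at most $\gamma n$ missing pairs, and let $A_0\subseteq A$ and $B_0\subseteq B$ be the sets of typical vertices. Then $|A\setminus A_0|,|B\setminus B_0|\le\gamma n$. An edge between $A_0$ and $A\setminus A_0$ lies in at least $n/7$ triangles with a vertex of $B$. Since each vertex lies in at most $un$ triangles,
\begin{equation}\label{eq:7u}
 d_{A_0}(a)\le7u\qquad\text{for all }a\in A\setminus A_0.
\end{equation}
The same holds with the parts exchanged.

\begin{claim}\label{cl:side}
Both $G[A_0]$ and $G[B_0]$ have maximum degree at most $r$. After possibly exchanging $A$ and $B$, we have $D_0:=\df(G[A_0])=O(\eps kn)$.
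\end{claim}

\begin{proof}
Any $\Delta+1$ vertices of $A_0$ have more than $k$ common neighbors in $B$. If some $a\in A_0$ had $u$ neighbors in $A_0$, we could map the smaller color class of $T$ to them and complete a copy of $T$ in $L_a$ greedily. The same applies to $B_0$.

Only $O(\gamma kn^2)$ triangles lie inside a part or contain an atypical vertex. So $e(A_0)+e(B_0)\ge rn/4-O(\gamma kn)$. We may assume that $e(A_0)\ge e(B_0)$. Then some $a\in A_0$ has at least $r/3$ neighbors in $A_0$. Apply Theorem~\ref{thm:aux} in $L_a$ to $X=N_{A_0}(a)$ and $Y=N_{B_0}(a)$, with $\omega=1$ and $\eps$ in place of $\delta$. At most $2\gamma n$ vertices of $B$ are nonadjacent to half or more of $X$, so $|B_0\setminus Y^*|\le3\gamma n$. Therefore $e(B_0)\le\eps kn+3\gamma rn$, and so $e(A_0)\ge rn/4-O(\eps kn)$.
\end{proof}

Put $m:=|A|$. Let $W$ be the set of vertices of $B$ that are in more than $\beta n$ missing pairs, and let $B_1:=B\setminus W$. Then $|W|\le\gamma^2n/\beta\le\gamma n/2$. Let $M$ be the number of missing pairs between $A$ and $B_1$, and define
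\[
 D^-:=\sum_{a\in A}(r-d_A(a))^+,\qquad D^+:=\sum_{a\in A}(d_A(a)-r)^+,\qquad \Xi:=rM+nD^-.
\]
Each vertex of $A\setminus A_0$ has at least $\gamma n/2$ non-neighbors in $B_1$. So by \eqref{eq:7u},
\begin{equation}\label{eq:D0}
 D_0\le D^-+7u\cdot\frac{2M}{\gamma n}=O\Bigl(\frac{\Xi}{\gamma n}\Bigr).
\end{equation}

\begin{claim}\label{cl:A}
$\displaystyle t(A)+\sum_{b\in B_1}e(N_A(b))\le\phi(m)+\frac r2m|B_1|-\frac{\Xi}{13}$.
\end{claim}

\begin{proof}
For $a\in A$, put $p_a=e(N_A(a),N_{B_1}(a))$. Lemma~\ref{lem:bip} gives
\begin{equation}\label{eq:pa}
 p_a\le\min\{d_A(a),r\}\,d_{B_1}(a)+k(d_A(a)-r)^+.
\end{equation}
Since $d_{B_1}(a)-k\ge n/7$, at least $(d_A(a)-r)^+n/7$ pairs between $N_A(a)$ and $N_{B_1}(a)$ are missing. Each missing pair is counted for at most $\gamma n$ vertices $a$. Hence $D^+\le7\gamma M$. Summing \eqref{eq:pa} and using $|B_1|\ge n/3$, we get
\[
 2\sum_{b\in B_1}e(N_A(b))=\sum_ap_a\le rm|B_1|-\max\{rM,D^-|B_1|\}+kD^+\le rm|B_1|-\frac\Xi6+kD^+.
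\]

For each $a\in A$, mark $(d_A(a)-r)^+$ edges of $G[A]$ at $a$, and then delete all marked edges. The marks at $a$ destroy at most $k(d_A(a)-r)^+$ triangles of $G[A]$. This is clear if $d_A(a)\le2r$, and otherwise it follows from Theorem~\ref{thm:ES}. The resulting graph has maximum degree at most $r$ and deficiency at most $D^-+D^+$. By \eqref{eq:gap} and Lemma~\ref{lem:gap}(a),
\[
 t(A)\le\phi(m)+(D^-+D^+)/2+kD^+.
\]
The claim follows, because $D^-+kD^+=O(\gamma\Xi)$.
\end{proof}

\begin{claim}\label{cl:W}
For every $w\in W$, we have $\sum_{a\in N_A(w)}c(wa)\le rm-\beta rn/2$.
\end{claim}

\begin{proof}
Let $Y=N_{A_0}(w)$ and $X=N(w)\setminus Y$, so $|Y|\le m-\beta n$ and $|X|\le2\gamma n$. By \eqref{eq:7u} and Theorem~\ref{thm:ES}, the terms with $a\notin A_0$ add up to at most $7u|X|+2u|X|=O(\gamma kn)$. Apply Theorem~\ref{thm:aux} in $L_w$, with $\omega=1$ and $\eps$ in place of $\delta$. Together with Lemma~\ref{lem:bip}, it shows that the terms with $a\in Y^*$ add up to at most $r|Y^*|+k|X|+2\eps kn$. Each term with $a\in Y\setminus Y^*$ is at most $r+\eps k$. So the sum is at most $r(m-\beta n)+O(\eps kn)$.
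\end{proof}

A \emph{cherry} is a three-vertex path in $G[B]$ with both ends in $B_1$. Take a maximal family of vertex-disjoint cherries. Let $\mu_1$ be its size and $R$ its vertex set. Every vertex of $B\setminus R$ has at most one neighbor in $B_1\setminus R$. In particular, the edges of $G[B_1\setminus R]$ form a matching, say of size $\mu_2$.

\begin{claim}\label{cl:ears}
$\mu_1\le7D_0/n$ and $\mu_2\le7\Delta(D_0/n+1)$.
\end{claim}

\begin{proof}
Let $\mathcal E$ consist of at most $\beta k$ disjoint cherries, or of at most $\beta k$ disjoint edges of $G[B_1]$. Say that $a\in A_0$ \emph{sees} a member of $\mathcal E$ if $a$ is adjacent to all its vertices, and each of its two ends is nonadjacent to at most $r/(4\Delta)$ vertices of $N_{A_0}(a)$. For a given end, the last condition fails for at most $4\Delta\beta n$ vertices $a$. So each member is seen by at least $n/6-\gamma n-2\beta n-8\Delta\beta n\ge n/7$ vertices.

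Put $s(a)=r-d_{A_0}(a)$. We show below that no $a\in A_0$ sees $s(a)+1$ cherries or $\Delta(s(a)+1)$ edges of $\mathcal E$. Summing over $a$ then bounds $|\mathcal E|$ by $7D_0/n$ or by $7\Delta(D_0/n+1)$, respectively. Both bounds are less than $\lfloor\beta k\rfloor$ by Claim~\ref{cl:side}. Thus no larger family exists, and the claim follows.

Suppose that $a$ does see that many members. Write $s=s(a)$ and $X=N_{A_0}(a)$, so $s+1\le\beta k$ and $|X|=r-s$. Let $P$ be the smaller color class of $T$. As in Claim~\ref{cl:side}, we must have $|P|>|X|$. Hence $u-s\le|P|\le u$ and
\[
 \sum_{x\in P}(d_T(x)-2)=k-1-2|P|\le2s.
\]
If $P$ contains $n_1$ leaves, then its vertices of degree at least three number at most $n_1+2s$, and their degrees add up to at most $3(n_1+2s)$. We define \emph{candidates} in $T$ as follows.
\begin{enumerate}
\item If $\mathcal E$ consists of cherries, the candidates are the vertices of $P$ of degree at most two. There are at least $\max\{n_1,|P|-n_1-2s\}\ge k/5$ of them.
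\item If $\mathcal E$ consists of edges and $n_1\ge k/(20\Delta)$, the candidates are the leaves in $P$.
\item Otherwise, the candidates are the non-leaves outside $P$ whose neighbors all have degree at most two. Since $\sum_{y\notin P}(d_T(y)-1)=|P|-1$, there are at least $(|P|-1)/\Delta-3(n_1+2s)\ge k/(20\Delta)$ of them.
\end{enumerate}
Greedily choose $s+1$ candidates at pairwise distance at least six. In the first two cases, let $S$ be $P$ with the chosen candidates removed. In the third, obtain $S$ from $P$ by adding the chosen candidates and removing their neighbors. In each case $S$ is independent and $|S|\le u-(s+1)=|X|$.

In the first case, the nontrivial components of $T-S$ are the closed neighborhoods of the chosen candidates. We map them into distinct cherries seen by $a$, with each candidate at the middle vertex. In the other cases, the nontrivial components are at most $\Delta(s+1)$ single edges, and we map them to distinct edges seen by $a$. Every vertex embedded so far that has a neighbor in $S$ lies at an end of a member of $\mathcal E$.

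At most $2\Delta\beta k<r/2$ vertices of $S$ have an embedded neighbor, and each has at least $|X|-r/4\ge r/2$ possible images in $X$. Embed these first, and then map the rest of $S$ arbitrarily into $X$. Finally, embed the isolated vertices of $T-S$ greedily in $N_B(a)$, as in Claim~\ref{cl:side}. This gives a copy of $T$ in $L_a$, a contradiction.
\end{proof}

\begin{claim}\label{cl:clean}
The graph $H:=G[A]$ has maximum degree at most $r$, $\df(H)=O(\Delta)$ and $t(H)\ge\phi(m)-O(\Delta n)$. Moreover, $O(\Delta n/k)$ pairs are missing, and the edges of $G[B]$ form a matching.
\end{claim}

\begin{proof}
Claim~\ref{cl:A} counts the triangles with no vertex in $W$ and at most one in $B_1$. By Claim~\ref{cl:W}, at most $|W|(rm/2-\beta rn/4)$ triangles lie in $A\cup W$ and meet both sets. At most $3\mu_1un$ triangles meet $R$. Every other triangle is of one of three kinds:
\begin{itemize}
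\item a vertex of $A$ and an edge of $G[B_1\setminus R]$, giving at most $\mu_2m$ triangles;
\item a vertex of $A$ and an edge between $W\setminus R$ and $B_1\setminus R$, giving at most $|W|m$;
\item a triangle inside $B$ that meets $W$, giving at most $|W|u\gamma n$.
\end{itemize}
Therefore
\[
 t(G)\le h(m)-\frac\Xi{13}-\frac{\beta rn|W|}5+3\mu_1un+\mu_2m.
\]
By Claim~\ref{cl:ears} and \eqref{eq:D0}, the last two terms add up to $O(kD_0+\Delta n)\le\Xi/100+O(\Delta n)$. By Lemma~\ref{lem:join}, $t(G)\ge h(m)-r/2$. Hence $\Xi+\beta rn|W|=O(\Delta n)$.

It follows that $W=\emptyset$ and $M=O(\Delta n/k)<\gamma n$. So $A_0=A$, and $\df(H)=D_0=D^-=O(\Delta)$. Claim~\ref{cl:ears} now gives $\mu_1=0$ and $\mu_2=O(\Delta)$. The bound on $t(H)$ follows from
\[
 h(m)-r/2\le t(G)\le\frac r2m(n-m)+t(H)+\mu_2m.\qedhere
\]
\end{proof}

\begin{claim}\label{cl:last}
If $bb'$ is an edge of $G[B]$, then $e(N_A(b))<e(H)-0.6m$.
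\end{claim}

\begin{proof}
Suppose not. Let $F_0=H[N_A(b)]$ and $U=N_A(b)\setminus N(b')$. By Claim~\ref{cl:clean}, $F_0$ has $N=m-O(\Delta n/k)$ vertices, $|U|=O(\Delta n/k)$, and $\df(F_0)\le\df(H)+0.6m\le0.7N$. Also
\[
 t(F_0)\ge\phi(m)-O(\Delta n)-(m-N)r^2\ge(1-\beta)r^2N/6.
\]
So Lemma~\ref{lem:branch} applies with $\eta=\beta$. Let $z$ be a centroid of $T$. Then $T-z$ has at most $\Delta$ components, each with at most $u$ vertices, and we root them at the neighbors of $z$. Embed them disjointly in $F_0$ with the roots outside $U$, and map $z$ to $b'$. This gives a copy of $T$ in $L_b$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Each edge of the matching in $G[B]$ lies in at most $m$ triangles. By Claim~\ref{cl:last} applied to both its ends, and by Lemma~\ref{lem:join},
\[
 f(n,k)\le t(G)\le t(H)+e(H)(n-m)-0.2m\,e(B)\le f(n,k)-0.2m\,e(B).
\]
So $B$ is independent, and equality holds in Lemma~\ref{lem:join}. In particular $H$ is $r$-regular, so a missing pair would make the second inequality strict. Hence $G\in\cG(n,k)$. This proves the upper bound, and shows that only members of $\cG(n,k)$ can attain it.

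Consider any member of $\cG(n,k)$. The link of a vertex of the independent set has components of order at most $2u-1<k$. Every other link has a vertex cover of size $r$. So this graph is $\widehat T$-free if $T$ has a matching of size $u$. If $T$ has no such matching, then it has a vertex cover of size at most $r$ by K\H{o}nig's theorem. In that case $T$ lies in the link of any vertex of a $K_u$ component of the regular part, since this link is the join of $K_r$ with at least $k$ vertices. Such a component exists because $q\ge2$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:path} and \ref{cor:bal}]
For $k\ge2^K$, Corollary~\ref{cor:path} is the case $\Delta=2$ of Theorem~\ref{thm:main}. The finitely many smaller values of $k$ are covered by Theorem~\ref{thm:CL} once $C$ is large enough.

The upper bound in Corollary~\ref{cor:bal} follows from Theorem~\ref{thm:main} and \eqref{eq:f}. For the lower bound we use the construction of \cite{MM}. Let $m$ be a multiple of $2r$ with $|m-n/2|\le r$, and join $m/(2r)$ disjoint copies of $K_{r,r}$ to $n-m$ independent vertices. Each link is either $K_{r,n-m}$ or has components of order $2r<k$. Both color classes of $T$ have more than $r$ vertices, so no link contains $T$. The graph has $rm(n-m)/2\ge rn^2/8-r^3/2$ triangles.
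\end{proof}

\end{document}
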